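# A thermal product formula for coupled fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the thermal product formula to any finite number of bulk fields coupled through a matrix potential, without assuming that they can be decoupled. We prove that the inverse of the matrix of two-sided correlators is entire of exponential type, so that its determinant is a product over quasi-normal modes (QNMs). Our main result is that the QNM frequencies and polarizations, together with the operator dimensions, determine every entry of this matrix and also the bulk potential. No residues or normalization constants are needed. We give an explicit reconstruction that converges uniformly on the whole real axis. When the QNMs are simple, we show that the correlator of an individual operator can be free of zeros only if the dual field decouples.

## 1 Introduction

Operators with the same quantum numbers mix at finite temperature. In a holographic theory their two-point functions are computed from a system of wave equations on a black hole background,

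$$\big(-\partial_z^2+V(z)-\omega^2\big)\psi=0,\qquad \psi=(\psi_1,\dots,\psi_{N_f})^T. \tag{1.1}$$

Here $V$ is a matrix, and the tortoise coordinate $z$ runs from the boundary at $z=0$ to the horizon at $z=\infty$.

For a single field, Dodelson, Iossa, Karlsson and Zhiboedov [1], building on Festuccia and Liu [2], found that the two-sided correlator is a product over QNMs,

$$G(\omega)=\frac{G(0)}{\prod_n(1-\omega^2/\omega_n^2)} . \tag{1.2}$$

Throughout this paper $\omega_n$ runs over all QNMs in the lower half-plane. The formula follows from Hadamard's theorem, because $1/G$ is even and entire of order one. It has since been extended to cavities [3], extremal limits [4], equations with apparent singularities [5] and the phase of the Jost function [6]. It also underlies the spectral duality relation [7].

These works concern one correlator, or one radial equation, at a time. The closest work on mixing is [8], which treats the shear channel of a charged brane. There the equations are decoupled by master fields, and the correlators become sums of products whose coefficients are fitted separately. The question for equations that remain coupled was raised in [9].

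The obstacle is that Hadamard's argument fails for matrices. An even entire function of order one with no zeros is constant. An even entire matrix of order one with unit determinant can contain arbitrary functions. We overcome this by combining positivity with the fact that the leading OPE behavior holds in an open sector of the $\omega$-plane.

Let $G(\omega)$ now denote the matrix of two-sided correlators. Under the assumptions of Section 2.1 we prove the following.

- **Product formula.** $G^{-1}$ is entire of exponential type, and $\det G$ obeys (1.2). The proof uses no information about the black hole interior.
- **Uniqueness.** Each QNM has a polarization $v_n$, the direction in operator space in which it rings. The pairs $(\omega_n,v_n)$ and the dimensions $\Delta_a$ determine $G$, including its normalization. They also determine $V$.
- **Reconstruction.** The first $m$ modes give an approximation to $G$ through a finite linear system. Its relative error tends to zero uniformly on the real axis.
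- **Zeros.** If the QNMs are simple and field $a$ couples to any other field, then $G_{aa}$ has a zero.

For $N_f=1$ the first statement is the main result of [1]. The four statements are proved in Sections 2 to 5, with the estimates collected in two appendices.

## 2 Analytic structure of coupled thermal correlators

### 2.1 Definitions and assumptions

We fix the spatial momentum and set $\kappa=2\pi/\beta$. Let $\nu=\mathrm{diag}(\nu_a)$ with $\nu_a=\Delta_a-d/2\ge0$. We make four assumptions.

- **(A1) Exterior.** $V$ is real, symmetric, independent of $\omega$, and real-analytic for $0<z<\infty$.
- **(A2) Horizon.** $V=\sum_{n\ge1}V_ne^{-2\kappa nz}$, and the series converges for large $z$.
- **(A3) Boundary.** Near $z=0$ the matrix $Q=V-(\nu^2-\frac14)/z^2$ is analytic in a sector around the positive axis, and $Q=O(|z|^{\delta-2})$ there for some $\delta>0$.
- **(A4) Stability.** The Jost matrix (2.3) is invertible for $\mathrm{Im}\,\omega\ge0$.

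An example of (A1)–(A3) is a set of scalars on the AdS black brane with mass matrix $m^2_{ab}+\alpha_{ab}W^2$, where $W$ is the Weyl tensor. No constant change of basis decouples them unless $[m^2,\alpha]=0$.

We decrease $\delta$ so that $\delta<1$ and no $\nu_a-\nu_b-\delta$ is an even integer. By (A1)–(A3) and compactness, there is a $\theta_0\in(0,\pi/4)$ such that $V$ is analytic on the entire sector $|\arg z|\le2\theta_0$. On this sector

$$\|V\|\le C|z|^{-2},\qquad \|Q\|\le C|z|^{\delta-2}.$$

The letter $C$ denotes constants independent of $\omega$.

The ingoing matrix solution is

$$h(\omega,z)=e^{i\omega z}\sum_{n\ge0}h_ne^{-2\kappa nz},\qquad h_0=1,\qquad 4\kappa^2n\Big(n-\frac{i\omega}{\kappa}\Big)h_n=\sum_{m=1}^nV_mh_{n-m}. \tag{2.1}$$

A *normalizable basis* is a matrix solution $\Phi(\omega,z)$ that is entire in $\omega^2$, real for real $\omega^2$ and $z$, and satisfies

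$$\Phi(\omega,z)\,z^{-\frac12-\nu}=\sqrt\pi\,(\omega z)^{-\nu}J_\nu(\omega z)+O\big(|z|^\delta e^{C|\omega z|}\big) \tag{2.2}$$

for all $\omega$ and all small $z$ in the sector. We construct one in Appendix A.1.

Writing the bulk field as $\psi=\Phi\,\mathcal O$ defines the operators $\mathcal O_a$ and fixes their normalization. The basis need not be unique, since time derivatives of a lighter operator can be added to a heavier one. Our theorems hold for every choice.

With $W[A,B]=A^TB'-A'^TB$, the Jost matrix is

$$F(\omega)=W[h(\omega),\Phi(\omega)]. \tag{2.3}$$

For real $\omega$, evaluation at $z=\infty$ gives $W[h(\omega),h(\omega)]=0$ and $W[h(\omega),h(-\omega)]=-2i\omega$. Therefore

$$\Phi=\frac1{2i\omega}\big[h(\omega)F(-\omega)-h(-\omega)F(\omega)\big].$$

Evaluation at $z=0$ gives $W[\Phi,\Phi]=0$, which is the identity

$$F(-\omega)^TF(\omega)=F(\omega)^TF(-\omega). \tag{2.4}$$

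We also have $F(-\omega)^T=F(\omega)^\dagger$ for real $\omega$.

Let $G_{ab}(\omega)$ be the Fourier transform of $\langle\mathcal O_a(t-i\beta/2)\mathcal O_b(0)\rangle_\beta$. It is obtained by mode expansion, as in [2]. The columns of $-2i\omega\,\Phi F^{-1}$ are scattering states of unit incident amplitude. Populating them thermally gives the Wightman function $2\omega(F^\dagger F)^{-1}/(1-e^{-\beta\omega})$. Multiplying by $e^{-\beta\omega/2}$ and inverting, we find

$$M(\omega)\equiv G(\omega)^{-1}=\frac{\sinh(\beta\omega/2)}{\omega}\,F(-\omega)^TF(\omega). \tag{2.5}$$

### 2.2 The product formula

Appendix A establishes three properties of $F$.

- **(J1)** $F$ is meromorphic, with at most simple poles at $\omega=-i\kappa n$, $n\ge1$.
- **(J2)** $\|F(\omega)\|\le Ce^{C|\omega|}$ at distance at least $\kappa/4$ from these points.
- **(J3)** $F(\omega)=\sqrt2\,\big(1+O(|\omega|^{-\delta})\big)(-i\omega)^{\frac12-\nu}$ for $-\theta_0\le\arg\omega\le\pi+\theta_0$.

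By (J1), $E(\omega)=F(\omega)/\Gamma(1-i\omega/\kappa)$ is entire. We define the QNMs as the zeros of $\det E$, counted with multiplicity. Away from Matsubara frequencies this is the usual determinant condition for coupled fields [10]. By (A4) all QNMs lie in the lower half-plane.

**Theorem 1 (product formula).** *$M$ is an even, symmetric, entire matrix function of exponential type. It is real and positive definite on the real axis. It satisfies*

$$M(\omega)=e^{\beta\omega/2}\,\omega^{-\nu}\big(1+O(|\omega|^{-\delta})\big)\,\omega^{-\nu},\qquad|\arg\omega|\le\theta_0, \tag{2.6}$$

*and*

$$\det G(\omega)=\frac{\det G(0)}{\prod_n(1-\omega^2/\omega_n^2)}. \tag{2.7}$$

*Proof.* The reflection formula for the gamma function turns (2.5) into

$$M(\omega)=\tfrac\beta2\,E(-\omega)^TE(\omega), \tag{2.8}$$

which is entire. It is even and symmetric by (2.4). On the real axis it equals $\frac\beta2E^\dagger E$, which is positive by (A4) and real because it is also symmetric.

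By (J2), $\|M\|\le Ce^{C|\omega|}$ outside disjoint discs around $\pm i\kappa n$. The maximum principle extends the bound into the discs. Applying (J3) at $\omega$ and at $e^{i\pi}\omega$ gives (2.6).

Finally, $\det M$ is an entire function of $\omega^2$ of order $1/2$, with zeros $\omega_n^2$. Hadamard's theorem gives (2.7). ∎

From (2.6), $\det G\sim e^{-N_f\beta\omega/2}\omega^{2\sum_a\nu_a}$. The frequencies therefore determine $\beta$. The leading OPE constraints on lines of QNMs found in [1] carry over with $\beta\to N_f\beta$ and $2\Delta-d\to\sum_a(2\Delta_a-d)$.

## 3 QNMs determine the correlator

### 3.1 Polarizations

At a simple QNM the kernel of $E(\omega_n)$ is spanned by one vector $v_n$, the polarization. The bulk mode is $\Phi v_n$, so $\langle\mathcal O_a\rangle\propto v_{n,a}e^{-i\omega_nt}$. Only the direction of $v_n$ will matter. We say that an even entire matrix $Y$ *satisfies the QNM conditions* if

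$$Y(\omega_n)v_n=0\quad\text{for all }n. \tag{3.1}$$

Multiple QNMs are treated in the standard way [11]. Near $\omega_n$, write $E$ in local Smith form, $E=A\,\mathrm{diag}\big((\omega-\omega_n)^{m_j}\big)B^{-1}$, with $A$ and $B$ holomorphic and invertible. The polarization data are the first $m_j$ Taylor coefficients of the $j$th column $B_j$ of $B$. Condition (3.1) becomes $YB_j=O((\omega-\omega_n)^{m_j})$.

In every case the conditions say that $YE^{-1}$ is regular at $\omega_n$. Since $E(-\omega_n)$ is invertible, (2.8) and evenness show that

$$Y\text{ satisfies the QNM conditions}\iff YG\text{ is entire}. \tag{3.2}$$

### 3.2 Uniqueness

We use two classical facts [12]. First, an entire quotient of two entire functions of exponential type has exponential type. Second, a function of exponential type in a sector of opening less than $\pi$ is bounded if it is bounded on the edges (Phragmén–Lindelöf). The second fact has the following consequence.

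**(PL)** *Let $p$ be even, entire and of exponential type. If $p=O(|\omega|^s)$ in some sector $|\arg\omega|\le\theta$ with $\theta>0$, then $p$ is a polynomial of degree at most $s$. If $p\to0$ there, then $p=0$.*

Indeed, evenness gives the same bound around the negative axis. The two remaining sectors have opening less than $\pi$, so $p$ is polynomially bounded everywhere, and Liouville's theorem applies.

**Theorem 2 (uniqueness).** *Let $Y$ be an even, complex symmetric, entire matrix of exponential type that satisfies the QNM conditions. Suppose that*

$$e^{-\beta\omega/2}\,\omega^\nu\,Y(\omega)\,\omega^\nu\to0 \tag{3.3}$$

*uniformly in some sector $|\arg\omega|\le\theta$ with $\theta>0$. Then $Y=0$.*

*Consequently, two systems obeying (A1)–(A4) with the same dimensions, QNM frequencies and polarizations have the same correlator $G$.*

*Proof.* Let $\bar Y(\omega)=Y(\omega^*)^*$, with entrywise conjugation. By (3.2), $YG$ is entire. Since $G$ is real on the real axis, $\bar YG$ is entire too. Hence

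$$\tau(\omega)=\mathrm{tr}\big(Y\,G\,\bar Y\,G\big)$$

is even and entire. It has exponential type, because $\tau\,(\det M)^2$ is a polynomial in the entries of $Y$, $\bar Y$ and $M$.

By (2.6) and (3.3), both $YG$ and $\bar YG$ have the form $\omega^{-\nu}\,o(1)\,\omega^\nu$ in a sector. Their individual entries may grow when the dimensions differ, but the powers of $\omega$ cancel in the trace. Thus $\tau\to0$ in the sector, and (PL) gives $\tau=0$.

For real $\omega$, symmetry gives $\bar Y=Y^\dagger$. Since $G>0$,

$$0=\tau(\omega)=\big\|G^{1/2}YG^{1/2}\big\|^2_{\rm HS}.$$

Therefore $Y=0$.

For the last statement, the two systems have the same $\beta$ by (2.6) and (2.7). Apply the first part to the difference of their matrices $M$. ∎

**Example: the real axis is not enough.** Let $M_0$ be the inverse correlator of one field. Let $w\not\equiv0$ be the Fourier transform of a real, even, smooth function of compact support. Consider

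$$M_0\begin{pmatrix}1&0\\0&1\end{pmatrix}\qquad\text{and}\qquad M_0\begin{pmatrix}1&w\\w&1+w^2\end{pmatrix}.$$

Both matrices are even, symmetric, entire of exponential type, and positive on the real axis. They have the same determinant, the same QNM data, and the same expansion to all orders in $1/\omega$ along the real axis.

So the properties that imply (1.2) do not fix a matrix correlator, even when the full real-frequency OPE is added. The second matrix is excluded by the open sector in (2.6), which comes from the analyticity of the exterior.

### 3.3 Recovering the potential

**Theorem 3.** *Two systems obeying (A1)–(A4) with the same $\beta$, $\nu$ and $G$ have the same potential. Hence the dimensions and the QNM data determine $V$.*

*Proof.* Let $U=F_1F_2^{-1}$. It is holomorphic and invertible in the closed upper half-plane, and it tends to $1$ there by (J3). On the real axis, (2.5) gives $U(\omega)=\big(U(-\omega)^T\big)^{-1}$. This continues $U$ to an entire function that tends to $1$ in all directions. Hence $F_1=F_2$.

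It remains to show that $F$ determines $V$. By (2.1), the residue of $h_n$ at $\omega=-i\kappa n$ is

$$Z_n=\frac{i}{4\kappa n}\Big(V_n+\sum_{m=1}^{n-1}V_m\,h_{n-m}(-i\kappa n)\Big). \tag{3.4}$$

The residue of $h$ at this point solves (1.1), and its series starts with $e^{-\kappa nz}Z_n$. It therefore equals $h(i\kappa n,z)Z_n$. Taking the Wronskian with $\Phi$ gives

$$\mathop{\rm Res}_{\omega=-i\kappa n}F(\omega)=Z_n^T\,F(i\kappa n). \tag{3.5}$$

By (A4), this fixes $Z_n$. The sum in (3.4) involves only $V_1,\dots,V_{n-1}$, so all the $V_n$ follow recursively. By (A1) they determine $V$ everywhere. ∎

For $N_f=1$ the frequencies alone suffice, because the large-$\omega$ behavior of the product also gives $\nu$.

The step from $G$ to $V$ is a uniqueness theorem of Borg–Marchenko type [13]. The recursion adapts an idea of Martin and Gasymov for exponential potentials [14], and is related to reconstruction from pole-skipping [15]. For scalar potentials of compact support, it is known that resonances determine the potential [16]. The new ingredient here is Theorem 2.

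## 4 Reconstruction from QNMs and the OPE

We now make Theorem 2 constructive. Choose any $0<\theta<\theta_0$ and $0<\eta<\delta$. The result will not depend on these choices.

The leading behavior (2.6) is reproduced by the even entire matrix

$$X(\omega)=\sqrt{\pi\beta}\;\omega^{\frac12-2\nu}\,I_{2\nu-\frac12}(\beta\omega/2).$$

To expand the remainder $M-X$, we introduce an auxiliary line of zeros for each pair $(a,b)$. Set

$$\mu=\nu_a+\nu_b,\qquad\sigma=\frac{\mu-2}{4},\qquad\ell=\frac{4\pi}\beta\,e^{i\theta}\sin\theta,$$

and let $\lambda_k=\ell(k+\sigma)$ and $\lambda_{-k}=\lambda_k^*$ for $k\ge1$. The spacing and offset are those that the scalar OPE constraints of [1] would require of a line at angle $\theta$. Define

$$R_{ab}(\omega)=\prod_{k\ne0}\Big(1-\frac{\omega^2}{\lambda_k^2}\Big),\qquad u_k^{ab}(\omega)=\frac{|k|^{\frac32-\eta}R_{ab}(\omega)}{\omega^2-\lambda_k^2},\qquad K_{ab}(\omega,\omega')=\sum_{k\ne0}u_k^{ab}(\omega)\,u_k^{ab}(\omega')^* .$$

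These functions depend on the system only through $\beta$ and $\nu$.

**Theorem 4 (reconstruction).** *Suppose the QNMs are simple, and list them in any order. Set*

$$M^{(m)}_{ab}(\omega)=X_{ab}(\omega)+\sum_{n=1}^mK_{ab}(\omega,\omega_n)\big(c_{n,a}v_{n,b}^*+c_{n,b}v_{n,a}^*\big). \tag{4.1}$$

*The linear equations*

$$M^{(m)}(\omega_n)\,v_n=0,\qquad n=1,\dots,m, \tag{4.2}$$

*for the vectors $c_n$ have a solution, and all solutions give the same $M^{(m)}$. As $m\to\infty$, $M^{(m)}\to M$ locally uniformly in $\mathbb C$, and*

$$\sup_{\omega\in\mathbb R}\big\|G^{1/2}M^{(m)}G^{1/2}-1\big\|\to0. \tag{4.3}$$

*Proof.* Let $\mathcal H$ be the Hilbert space of square-summable arrays $x_k^{ab}=x_k^{ba}$. Put $Y[x]_{ab}=\sum_kx_k^{ab}u_k^{ab}$. Appendix B proves two facts.

**(I1)** The map $x\mapsto Y[x]$ is injective, and continuous for locally uniform convergence. Each $Y[x]$ is even, symmetric and entire of exponential type, with

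$$|Y[x]_{ab}|\le C\|x\|\,(1+|\omega|)^{-\mu-\eta}e^{\beta\,\mathrm{Re}\,\omega/2},\qquad|\arg\omega|\le\theta/2. \tag{4.4}$$

**(I2)** $M-X=Y[x_*]$ for some $x_*\in\mathcal H$.

Let $\mathcal H_m$ be the closed subspace on which $Y[x](\omega_n)v_n=0$ for $n\le m$. The inner product of $x$ with the array

$$u_k^{ab}(\omega_n)^*\,(c_av_{n,b}^*+c_bv_{n,a}^*)$$

is $2c^\dagger Y[x](\omega_n)v_n$. These arrays, with $n\le m$ and $c$ arbitrary, therefore span $\mathcal H_m^\perp$.

It follows that (4.1) says $M^{(m)}=X+Y[x]$ with $x\in\mathcal H_m^\perp$. By (I2), (4.2) says $x-x_*\in\mathcal H_m$. There is exactly one such $x$, the orthogonal projection of $x_*$ onto $\mathcal H_m^\perp$.

By (I1) and Theorem 2, the decreasing subspaces $\mathcal H_m$ intersect in $\{0\}$. The projections therefore converge in norm to $x_*$. Local uniform convergence follows from (I1). Equation (4.3) follows from (4.4), (2.6) and evenness. ∎

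For multiple QNMs the same projection argument applies, since the conditions of Section 3.1 are again bounded linear functionals on $\mathcal H$. Derivatives of $K$ then appear in (4.1).

## 5 Zeros and operator mixing

The thermal product hypothesis of [1] states that the two-sided correlator of a chaotic large $N$ system is meromorphic and has no zeros. Zeros have since been found in the SYK model at finite $q$ [17] and in the current correlators of [8]. We now show that in the present class they are a necessary consequence of mixing.

**Theorem 5 (zeros).** *Suppose the QNMs are simple. If $G_{aa}$ has no zeros in $\mathbb C$, then $V_{ab}\equiv0$ for all $b\ne a$.*

Conversely, if field $a$ decouples, then $G_{aa}$ obeys (1.2) in the basis of Appendix A.1, by Theorem 1.

*Proof.* At $\omega_n$ the matrix $G$ has a simple pole. The residue is symmetric with range spanned by $v_n$, so it is a nonzero multiple of $v_nv_n^T$. If $v_{n,a}\neq0$, then $G_{aa}$ has a pole there. If $v_{n,a}=0$, then every $G_{ba}$ is regular there.

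Since $G_{aa}$ has no zeros, the even functions

$$p_b=G_{ba}/G_{aa},\qquad b\ne a,$$

are entire. They are quotients of cofactors of $M$, so they have exponential type. By (2.6), $p_b=O(|\omega|^{\nu_b-\nu_a-\delta})$ in a sector. By (PL), $p_b$ is a real polynomial in $\omega^2$, of degree at most $\nu_b-\nu_a-\delta$ in $\omega$.

Let $e_a$ be the unit vectors in field space, and set $T=1-\sum_{b\ne a}p_b\,e_be_a^T$. The degree bound implies

$$z^\nu T^{-1}z^{-\nu}=1+O(|z|^\delta e^{|\omega z|}).$$

So $\tilde\Phi=\Phi T^{-1}$ is again a normalizable basis. Its correlator is $\tilde G=TGT^T$, which has $\tilde G_{ba}=0$ for $b\ne a$.

Now let $S=1-2e_ae_a^T$. The potential $SVS$, with basis $S\tilde\Phi S$, has correlator $S\tilde GS=\tilde G$. Theorem 3 gives $SVS=V$, which is the claim. ∎

**Example: weak mixing in BTZ.** In this example nothing needs to be assumed about the coupled spectrum. Take two scalars $a,b$ on the BTZ black hole at real momentum $k\ne0$, with $\Delta_a\ge\Delta_b\ge1$. Add a mixing term $V_{ab}=\epsilon\,q(z)$, where $q\not\equiv0$ is compatible with (A1)–(A3). We claim that $G_{aa}$ has a zero for every sufficiently small real $\epsilon\ne0$.

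The estimates of Appendix A are uniform in complex $|\epsilon|\le1$, and $F$ is analytic in $\epsilon$. In particular, (A4) persists for small $\epsilon$. Let a dot denote $\partial_\epsilon$ at $\epsilon=0$. By Cauchy's estimate, $\dot M$ has exponential type, and $\dot M$ and $\dot F$ are bounded by the error terms in (2.6) and (J3). By the symmetry $\psi_b\to-\psi_b$, $\epsilon\to-\epsilon$, the matrix $\dot M$ is off-diagonal.

Suppose that

$$G_{aa}=\frac{M_{bb}}{M_{aa}M_{bb}-M_{ab}^2}$$

has no zeros along a sequence of nonzero $\epsilon\to0$. Then $M_{ab}$ vanishes at every zero of $M_{bb}$. Dividing by $\epsilon$ and using Hurwitz's theorem, we find that $\dot M_{ab}$ vanishes at every zero of $M_{bb}|_{\epsilon=0}$.

These zeros are $\pm k\pm i(\Delta_b+2n)$ with $n\ge0$, and they are simple [1]. Thus $\dot M_{ab}/M_{bb}|_{\epsilon=0}$ is entire. It is $O(|\omega|^{\nu_b-\nu_a-\delta})$ in a sector, so it vanishes by (PL). Hence $\dot M=0$.

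By (2.5), $\dot U=\dot FF^{-1}$ then obeys $\dot U(\omega)=-\dot U(-\omega)^T$. It is therefore entire and tends to zero, so $\dot F=0$. Differentiating (3.5) and (3.4) gives $\dot V_n=0$ for all $n$, by induction. This contradicts $q\not\equiv0$.

## 6 Conclusions and further discussion

For coupled fields, the absence of zeros is a property of the full matrix: $G^{-1}$ is entire, although the individual correlators generally have zeros. QNMs still determine the correlator, provided each mode is specified by its polarization as well as its frequency. This suggests stating the thermal product hypothesis for the matrix of all operators that mix.

Several questions remain open. We have a literal product only for $\det G$. The full matrix is given by the limit in Theorem 4, and we have not estimated its rate of convergence. We have also not treated frequency-dependent potentials, which arise for charged fields and rotating black holes.

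The gravitational master equations of Einstein–Maxwell–scalar black holes take the form (1.1) [18]. For them, the regularity of $V$ and the boundary conditions must be checked case by case.

## A Analytic properties of coupled AdS wave equations

### A.1 The normalizable basis

We work with analytic functions on $0<|z|\le z_0$, $|\arg z|\le2\theta_0$, with norms $\|y\|_\gamma=\sup|z|^{-\gamma}|y|$. For real $s\ne\gamma$, the operator $z\partial_z-s$ has the right inverse

$$y\mapsto z^s\int^zt^{-s-1}y(t)\,dt.$$

If $s<\gamma$ we integrate from $0$, and the norm is at most $1/(\gamma-s)$. If $s>\gamma$ we integrate from $z_0$, along the real axis and then along an arc. The norm is then at most $1/(s-\gamma)+2\theta_0$.

Fix a column $b$ and set $\gamma_k=\nu_b+2k+\delta$. By our choice of $\delta$, this never equals $\pm\nu_a$. The operator

$$L_0=\partial_z^2-\frac{\nu^2-\frac14}{z^2}=z^{-3/2}(z\partial_z-\nu)(z\partial_z+\nu)z^{-1/2}$$

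therefore has diagonal right inverses $\mathcal I_k$ with

$$\|\mathcal I_ky\|_{\gamma_k+\frac12}\le\frac{C_0}{(k+1)^2}\|y\|_{\gamma_k-\frac32}.$$

Here $C_0$ is independent of $k$ and $z_0$. Since $\|Qy\|_{\gamma_k-3/2}\le Cz_0^\delta\|y\|_{\gamma_k+1/2}$, we can fix $z_0$ so that $\|\mathcal I_kQ\|\le\frac12$ for all $k$.

Expand the free solution as

$$\sqrt{\pi z}\,\omega^{-\nu_b}J_{\nu_b}(\omega z)\,e_b=\sum_{k\ge0}(-\omega^2)^k\varphi_k.$$

Then $L_0\varphi_k=\varphi_{k-1}$ with $\varphi_{-1}=0$, and $\|Q\varphi_k\|_{\gamma_k-3/2}\le C/(k!)^2$. Define $r_{-1}=0$ and

$$r_k=(1-\mathcal I_kQ)^{-1}\mathcal I_k\,(r_{k-1}+Q\varphi_k).$$

This gives $(L_0-Q)(\varphi_k+r_k)=\varphi_{k-1}+r_{k-1}$. Because $\gamma_{k-1}+\frac12=\gamma_k-\frac32$, induction yields

$$\|r_k\|_{\gamma_k+1/2}\le \frac{C^{k+1}}{(k!)^2}.$$

The series $\sum_k(-\omega^2)^k(\varphi_k+r_k)$ therefore converges for all $\omega$, solves (1.1), and satisfies (2.2). If $V$ is block diagonal, so is this basis.

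### A.2 Poles and growth

By (A2), $\|V_m\|\le4\kappa^2AB^m$ for some constants $A$ and $B$. Let $s_n=\sum_{j\le n}B^{-j}\|h_j\|$. The recursion (2.1) gives

$$s_n\le\Big(1+\frac{A}{n\,|n-i\omega/\kappa|}\Big)s_{n-1},\qquad\text{so}\qquad\|h_n\|\le B^n\prod_{m\ge1}\Big(1+\frac A{m\,|m-i\omega/\kappa|}\Big). \tag{A.1}$$

The series for $h$ thus converges when $Be^{-2\kappa\,\mathrm{Re}\,z}<1$, locally uniformly in $\omega\ne-i\kappa m$. Only one factor in (A.1) is singular at each excluded point, so the poles are at most simple. This proves (J1).

At distance at least $\kappa/4$ from these points, $\sum_m|m-i\omega/\kappa|^{-2}$ is uniformly bounded. By Cauchy–Schwarz, so is the product in (A.1). Hence $h$ and $h'$ are $O(e^{C|\omega|})$ at a fixed large $z_1$.

By (2.2) and Cauchy's estimate, $\Phi$ and $\Phi'$ are $O(e^{C|\omega|})$ at a fixed small real $z$. Gronwall's inequality for the pair $\big(\Phi,\Phi'/(1+|\omega|)\big)$ carries this bound to $z_1$. Evaluating (2.3) at $z_1$ proves (J2).

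### A.3 High frequencies

Let $-\theta_0\le\arg\omega\le\pi+\theta_0$. Choose a ray $|\arg z|\le\theta_0$ on which $x=\omega z$ has argument in $[0,\pi]$. Along it, $g=e^{-ix}h$ tends to $1$ and its derivative tends to $0$. Hence

$$g(x)=1+\int_x^\infty\frac{e^{2i(x'-x)}-1}{2i}\,\mathcal V(x')\,g(x')\,dx',\qquad\mathcal V(x)=\omega^{-2}V(x/\omega).$$

The kernel is bounded by $1$ on the ray. On $|x|\ge1$ we have

$$\int\|\mathcal V\|\,|dx|\le C,\qquad\int\Big\|\mathcal V-\frac{\nu^2-\frac14}{x^2}\Big\|\,|dx|\le C|\omega|^{-\delta},$$

where the second bound uses $\delta<1$. Gronwall's inequality now compares $g$ with the solution for the pure inverse-square potential. At $|x|=1$,

$$h=\sqrt{\frac{\pi x}2}\,e^{\frac{i\pi}4(2\nu+1)}H^{(1)}_\nu(x)+O(|\omega|^{-\delta}).$$

The differentiated integral equation gives the same error for $\partial_xh$. At the same point, (2.2) gives

$$\Phi=\big[\sqrt{\pi x}\,J_\nu(x)+O(|\omega|^{-\delta})\big]\,\omega^{-\frac12-\nu},$$

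and this may be differentiated in $x$ by Cauchy's estimate. Using $H_\nu^{(1)}J_\nu'-H_\nu^{(1)\prime}J_\nu=-2i/(\pi x)$, we obtain

$$F=\big[\sqrt2\,e^{\frac{i\pi}4(2\nu-1)}+O(|\omega|^{-\delta})\big]\,\omega^{\frac12-\nu}.$$

This is (J3).

## B Interpolation estimates

The method is Lagrange interpolation at the zeros of a sine-type function, in the spirit of [19]. We fix $(a,b)$ and drop these indices. We have $R(\omega)=P(\omega/\ell)P(\omega/\ell^*)$, where

$$P(y)=\frac{\Gamma(1+\sigma)^2}{\Gamma(1+\sigma+y)\Gamma(1+\sigma-y)}$$

is even. For $\mathrm{Re}\,y\ge0$, the reflection and Stirling formulas give

$$P(y)=\frac{\Gamma(1+\sigma)^2}{\pi}\,y^{-\mu/2}\sin\pi(y-\sigma)\,\big(1+O(1/y)\big).$$

Define

$$H(\omega)=\pi\big|\mathrm{Im}(\omega/\ell)\big|+\pi\big|\mathrm{Im}(\omega/\ell^*)\big|=\frac\beta2\max\big(|\mathrm{Re}\,\omega|,\ \cot\theta\,|\mathrm{Im}\,\omega|\big).$$

The asymptotic form of $P$ implies three bounds:

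- $|R|\le C(1+|\omega|)^{-\mu}e^{H}$ everywhere.
- $|R|\ge C^{-1}|\omega|^{-\mu}e^{H}$ on the circles $|\omega|=|\ell|(j+\sigma+\frac12)$, for large integer $j$.
- $|R'(\lambda_k)|\ge C^{-1}|k|^{-\mu}e^{H(\lambda_k)}$.

**Proof of (I1).** By Cauchy–Schwarz,

$$|Y[x]|^2\le\|x\|^2\,|R|^2\sum_k\frac{|k|^{3-2\eta}}{|\omega^2-\lambda_k^2|^2}.$$

The sum converges because $\eta>0$, and its poles cancel against the zeros of $R$. This gives analyticity and continuity. On the circles above the sum is polynomially bounded, so $Y[x]$ has exponential type by the maximum principle.

For $|\arg\omega|\le\theta/2$ we have $|\omega^2-\lambda_k^2|\ge C^{-1}(|\omega|^2+k^2)$. The sum is then $O((1+|\omega|)^{-2\eta})$, and $H=\beta\,\mathrm{Re}\,\omega/2$. This gives (4.4). Finally, $Y[x](\lambda_k)$ is a nonzero multiple of $x_k$, so the map is injective.

**Proof of (I2).** Let $Y=(M-X)_{ab}$. By (2.6) and the asymptotics of the Bessel function,

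$$|Y(\omega)|\le C(1+|\omega|)^{-\mu-\delta}e^{H(\omega)} \tag{B.1}$$

for $|\arg\omega|\le\theta$. By evenness the same holds in the opposite sector.

In the sector $\theta\le\arg\omega\le\pi-\theta$, consider

$$(\omega+i)^{\mu+\delta}\,e^{\frac i2\beta\omega\cot\theta}\,Y(\omega).$$

It has exponential type and is bounded on both edges. By Phragmén–Lindelöf it is bounded. With evenness, this shows that (B.1) holds in the whole plane.

It follows that $Y/R\to0$ on the circles above. Cauchy's theorem in the variable $\omega^2$ then gives

$$\frac{Y(\omega)}{R(\omega)}=\sum_{k\ne0}\frac{y_k}{\omega^2-\lambda_k^2},\qquad y_k=\frac{2\lambda_kY(\lambda_k)}{R'(\lambda_k)}=O(|k|^{1-\delta}).$$

The coefficients $x_{*,k}=|k|^{\eta-3/2}y_k$ are $O(|k|^{-\frac12-(\delta-\eta)})$. They are square-summable because $\eta<\delta$.
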